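\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\e}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Zero-noise limits in infinite dimensions]{Zero-Noise Limits and SRB
Measures for Infinite Dimensional Systems with Degenerate Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{SRB measure, stochastic stability, infinite dimensional dynamical
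systems, Navier--Stokes equations, degenerate noise}

\begin{abstract}
We study the limits of stationary measures of a dynamical system in a Banach
space as a Gaussian perturbation, possibly of finite rank, tends to zero. Under
a controllability condition, we show that on every hyperbolic or
sectional-hyperbolic attractor these limits are SRB measures. The condition holds
for the 2D Navier--Stokes equations with any smooth steady force and white noise
on four modes. For these equations we also show, with no hyperbolicity
assumption, that the entropy of a zero-noise limit is at least the upper limit of
the sums of the positive Lyapunov exponents of the noisy systems.
\end{abstract}
\maketitle

\section{Introduction}

A dissipative system usually has many invariant measures, and there are two
classical rules for deciding which of them is seen in an experiment. The first,
due to Kolmogorov, is to add a small noise and let it tend to zero. The second is
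to ask for absolutely continuous conditional measures on unstable manifolds,
which defines the measures of Sinai, Ruelle and Bowen (SRB measures). Eckmann and
Ruelle \cite{ER} discuss both rules in their ergodic theory of chaos, with fluid
motion as a principal application.

Do the two rules select the same measure? For uniformly hyperbolic attractors in
finite dimensions they do, by the work of Sinai \cite{S}, Kifer \cite{K} and
Young \cite{Y1}; see \cite{MM} for sectional-hyperbolic flows. Cowieson and Young
\cite{CY} treated general smooth maps of compact manifolds. They showed that
entropy cannot drop in the zero-noise limit, so that the limit is SRB whenever
the Lyapunov exponents converge. Some hypothesis is needed, as the figure-eight
attractor shows.

For infinite dimensional systems, and in particular for the Navier--Stokes
equations, the question has to our knowledge remained open, although the objects
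on both sides are well understood. SRB measures exist on partially hyperbolic
attractors in Banach spaces \cite{LLL}, and they are characterized by Pesin's
entropy formula \cite{LS,BY,LMZ}. The 2D Navier--Stokes equations have a unique
stationary measure even when only four modes are noisy \cite{HM,HM2}. The closest
result to ours is that of Lian, Liu, Lu and Zhang \cite{LLLZ}: at a \emph{fixed}
noise level, the sample measures of these equations are random SRB measures if
the top exponent is positive. Work on \emph{vanishing} noise, such as
\cite{BC,Mar}, locates the support of the limit and describes the limit when the
deterministic dynamics is trivial. It does not say which measure is selected on a
chaotic attractor.

This paper answers the question for hyperbolic and sectional-hyperbolic
attractors, and more generally for chain classes of these types, in a separable
Banach space. The noise is unbounded and may be highly degenerate. We also extend
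the entropy theorem of \cite{CY} to Hilbert spaces and unbounded noise. Both
results apply to the 2D Navier--Stokes equations, and the second holds there for
every smooth force and every viscosity. In the first result hyperbolicity is a
hypothesis, as it is in finite dimensions, and we do not verify it for any
particular force.

The finite dimensional proofs rely on transition densities, or on cone fields
preserved by all the perturbed maps. Neither is available here. White noise
eventually throws every orbit out of the region where cones are defined, so the
entropy formula for the random system gives no evident lower bound for its
entropy. Moreover, a degenerate noise may fail to reach the unstable directions
to first order. We deal with both difficulties by comparing two rare events.
Leaving a neighborhood of the attractor has probability at most $e^{-c/\e^2}$ per
step. Following a prescribed control of norm less than $\eta$ has probability at
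least of order $e^{-\eta^2/2\e^2}$, and a suitable control spreads the state over
a finite dimensional disc lying in the unstable cone. If $\eta^2$ is small
compared with $c$, such a disc is created long before the orbit leaves, and it
can be pushed forward for an exponentially long time. No quantitative
hypoelliptic estimate is needed.

Several ingredients are borrowed. Pushing forward the volume of a disc goes back
to \cite{PS}, and it was carried out in Banach spaces in \cite{LLL}; our
determinants are those of \cite{BY}. Discs are extracted from a noise derivative
with dense range in \cite{LLLZ}. Bounding entropy from below by volumes is the
method of Ma\~n\'e \cite{Ma}, used with dominated splittings in \cite{CCE,CYZ}.
The comparison of exponential time scales is in the spirit of \cite{FW}.

Section 2 contains the set-up and the results, which are proved in Sections 3--5.
Auxiliary facts on Gaussian measures, entropy and reparametrization are collected
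in two appendices.

\section{Settings and Main Results}

Let $(\X,|\cdot|)$ and $(\E,\|\cdot\|)$ be separable Banach spaces. Let $\gamma$
be a centered Gaussian measure on $\E$ whose Cameron--Martin space
$(\HH,|\cdot|_\HH)$ is dense. Given $\Phi:\X\times\E\to\X$, we regard the Markov
chain
\begin{equation}\label{E:chain}
x_{n+1}=\Phi(x_n,\e\omega_n),\qquad
\omega_0,\omega_1,\dots\text{ independent with law }\gamma,
\end{equation}
as a perturbation of $f=\Phi(\cdot,0)$. Its transition operator is $P_\e$, and
$\Phi_T:\X\times\E^T\to\X$ denotes the map given by $T$ steps. For an equation
with additive white noise, $\Phi(x,w)$ is the solution at time one driven by the
path $w$. We always assume:
\begin{itemize}
\item[C1)] $\Phi$ is of class $C^1$;
\item[C2)] $f$ has a compact attractor $\A$: we have $f\A=\A$, and
$\sup_{x\in\mathcal U}\dist(f^nx,\A)\to0$ for some open set
$\mathcal U\supset\A$.
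\end{itemize}

\begin{definition}\label{D:limit}
A probability measure $\mu$ is a {\bf zero-noise limit} if it is the weak limit
of probability measures $\mu_i$ such that, for some $a>0$ and some $\e_i\to0$,
\[
\|\mu_iP_{\e_i}-\mu_i\|_{TV}\le e^{-a/\e_i^2}.
\]
Here $\|\cdot\|_{TV}$ is the supremum over Borel sets.
\end{definition}

This includes limits of stationary measures, and limits of averages over
exponentially long times. By continuity of $\Phi$, zero-noise limits are
$f$-invariant.

For $x,y\in\A$ write $x\dashv y$ if for every $\delta>0$ there is a
$\delta$-pseudo-orbit of $f|_\A$ from $x$ to $y$. A compact set
$\Lambda=f\Lambda\subset\A$ is {\bf chain convex} if $x\dashv y\dashv z$ and
$x,z\in\Lambda$ imply $y\in\Lambda$. The attractor $\A$ is chain convex, and so
is each of its chain recurrence classes.

\begin{definition}
A {\bf dominated splitting} on $\Lambda$ is a splitting
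$\X=E^{cu}_x\oplus E^{cs}_x$, $x\in\Lambda$, with $1\le k=\dim E^{cu}_x<\infty$,
such that the projection $\pi_x$ onto $E^{cu}_x$ along $E^{cs}_x$ is norm
continuous in $x$,
\[
Df_xE^{cu}_x=E^{cu}_{fx},\qquad Df_xE^{cs}_x\subset E^{cs}_{fx},
\]
and for some $n\ge1$ and all $x\in\Lambda$
\begin{equation}\label{E:dom}
|Df^n_xv|\le\tfrac12|Df^n_xu|\quad
\text{for all unit vectors }u\in E^{cu}_x,\ v\in E^{cs}_x.
\end{equation}
\end{definition}

Let $\vol$ be the $k$-dimensional Hausdorff outer measure of the norm. On a
$k$-dimensional subspace it is the Haar measure that gives the unit ball its
Euclidean volume. Let $J(x)$ be the factor by which $Df_x|_{E^{cu}_x}$ multiplies
$\vol$. The function $J$ is positive and continuous on $\Lambda$. Our hypothesis
on the noise is the following transversality condition.
\begin{itemize}
\item[(T)] For each $x\in\Lambda$ there are $T\ge1$, controls $h_j\in\HH^T$ with
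$|h_j|_\HH\to0$, and linear maps $A_j:\R^k\to\HH^T$ such that
$D_w\Phi_T(x,h_j)A_j$ converges to a map $\Gamma:\R^k\to\X$ for which
$\pi_{f^Tx}\Gamma$ is injective.
\end{itemize}
Condition (T) holds if, for each $x\in\Lambda$, the operator $D_w\Phi(x,h)$ has
dense range for some arbitrarily small $h\in\HH$. It also holds if, for each
$x\in\Lambda$, the range of $\pi_{f^Tx}D_w\Phi_T(x,0)$ is $E^{cu}_{f^Tx}$ for
some $T$.

\begin{theorem}\label{T:dom}
Let $\Lambda$ be a chain convex set with a dominated splitting satisfying
{\rm(T)}. Let $\mu$ be a zero-noise limit with $\mu(\Lambda)>0$, and put
$\mu_\Lambda=\mu(\,\cdot\,|\Lambda)$. Then
\begin{equation}\label{E:main}
h_{\mu_\Lambda}(f)\ge\int\log J\,d\mu_\Lambda .
\end{equation}
\end{theorem}

To pass from entropy to unstable manifolds we add the usual regularity
assumptions.
\begin{itemize}
\item[C3)] $f$ is $C^2$; $f$ and all $Df_x$ are injective; $\A$ has finite upper
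box dimension; and $\limsup_n\frac1n\log\|Df^n_x\|_\kappa<0$ on $\A$, where
$\|\cdot\|_\kappa$ is the measure of noncompactness.
\end{itemize}
For an invariant probability measure $\mm$ on $\A$, let $\Sigma(\mm)$ be the
integral of the sum of the positive Lyapunov exponents, counted with
multiplicity. We call $\mm$ an {\bf SRB measure} if its conditional measures on
unstable manifolds are absolutely continuous at almost every point with a
positive exponent. Thus the measure on a sink counts as SRB. Under C3) the
following facts are known.
\begin{itemize}
\item[(F1)] $h_\mm(f)\le\Sigma(\mm)$ \cite{Th}.
\item[(F2)] If the top exponent is positive almost everywhere, then $\mm$ is SRB
if and only if $h_\mm(f)=\Sigma(\mm)$ \cite[Theorem B]{LMZ}. Zero exponents are
allowed.
\item[(F3)] If $\mm(\Lambda)=1$, then $\int\log J\,d\mm$ is the integral of the
sum of the exponents along $E^{cu}$ \cite{LL,BY}.
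\end{itemize}
Splitting $\mm$ according to the sign of the top exponent, we see from (F1) and
(F2) that $h_\mm(f)\ge\Sigma(\mm)$ always implies that $\mm$ is SRB.

\begin{cor}\label{C:SRB}
In the setting of Theorem \ref{T:dom}, assume {\rm C3)} and one of the following.
\begin{itemize}
\item[(i)] At $\mu_\Lambda$-almost every point the exponents along $E^{cu}$ are
nonnegative and those along $E^{cs}$ are nonpositive.
\item[(ii)] $\Lambda$ is sectional-hyperbolic: $f$ is the time-one map of a
semiflow that leaves $\Lambda$ invariant and has a continuous velocity field on
$\Lambda$, the bundle $E^{cs}$ is uniformly contracted, $k\ge2$, and the area of
$2$-planes in $E^{cu}$ grows at a uniform exponential rate.
\end{itemize}
Then $\mu_\Lambda$ is an SRB measure.
\end{cor}

Case (i) covers hyperbolic sets of maps and of semiflows, with $E^{cu}$ the
unstable bundle. Theorem \ref{T:dom} also shows that, under (T), a linearly
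unstable equilibrium or periodic orbit which is a chain class receives no mass.
Stationary measures may ignore an attractor altogether. The next corollary shows
that every attractor is nevertheless seen on a suitable time scale.

\begin{cor}\label{C:meta}
There is $a_0>0$ with the following property. Let $\dist(f^nx,\A)\to0$, let
$0<a<a_0$, and put
\[
N_\e=\lceil e^{a/\e^2}\rceil,\qquad
\mu_\e=\frac1{N_\e}\sum_{n<N_\e}\delta_xP_\e^n .
\]
Then every sequence $\mu_{\e_i}$ with $\e_i\to0$ has a subsequence converging to
a zero-noise limit carried by $\A$. Consequently, if {\rm C3)} holds and $\A$ is
hyperbolic or sectional-hyperbolic, satisfies {\rm(T)} and has only one SRB
measure, then $\mu_\e$ converges to that measure.
\end{cor}

\begin{remark}
On the figure-eight attractor \cite{CY} the only invariant measure is the Dirac
mass at the saddle, which is not SRB. The saddle has a dominated splitting but is
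not chain convex, while the attractor is chain convex but has no dominated
splitting. So neither hypothesis can be dropped. For (T), see
Remark \ref{R:Lorenz}.
\end{remark}

Our second theorem assumes smoothness in place of domination. Put
\[
\Psi_{m,r}(x,w)=\log\Big(2+\sup_{|y-x|<1}\ \max_{1\le j\le r}
\|D_x^j\Phi_m(y,w)\|\Big).
\]
For an ergodic stationary measure $\mu_i$ of \eqref{E:chain}, let $\Sigma(\mu_i)$
be the sum of the positive Lyapunov exponents of the random system.

\begin{theorem}\label{T:smooth}
Let $\X$ be a Hilbert space, let $\Phi$ be $C^\infty$, and let every
$D_x\Phi(x,w)$ be compact. Let $\e_i\to0$, and let $\mu_i$ be ergodic stationary
measures of $P_{\e_i}$ converging to a measure $\mu$ with $\mu(\A)=1$. Assume:
\begin{itemize}
\item[S1)] for all $m,r$, the variables $\Psi_{m,r}(x,\e_i\omega)$, where
$(x,\omega)$ has law $\mu_i\times\gamma^m$, are uniformly integrable in $i$;
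\item[S2)] $D_w\Phi(x,\e_i\omega)$ has dense range for
$\mu_i\times\gamma$-almost every $(x,\omega)$.
\end{itemize}
Then $h_\mu(f)\ge\limsup_i\Sigma(\mu_i)$.
\end{theorem}

Finally, consider the Navier--Stokes equations on $\mathbb T^2$ in vorticity
form,
\begin{equation}\label{E:NS}
d\xi=\big(\nu\Delta\xi-\mathcal B(\xi,\xi)+g\big)\,dt
+\e\sum_{j=1}^db_j\,dW_j,\qquad
\mathcal B(\xi,\xi')=(\mathcal K\xi)\cdot\nabla\xi'.
\end{equation}
Here $\X$ is the space of mean zero functions in $L^2(\mathbb T^2)$,
$\mathcal K$ is the Biot--Savart operator, $\nu>0$, and
$g,b_1,\dots,b_d\in\X$ are smooth. Put
$\mathcal S(\xi,\xi')=\mathcal B(\xi,\xi')+\mathcal B(\xi',\xi)$. The noise is
{\bf saturating} if the smallest linear space that contains all $b_j$ and is
invariant under all $\mathcal S(b_j,\cdot)$ is dense in $\X$. By \cite{HM}, this
is the case for the four functions
\[
\sin x_1,\quad\cos x_1,\quad\sin(x_1+x_2),\quad\cos(x_1+x_2).
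\]
Let $f$ be the deterministic time-one map and $\A$ its global attractor. Let
$\mu_\e$ be an ergodic stationary measure of the time-one chain. We do not need
its uniqueness, for which see \cite{HM,HM2,LLLZ}.

\begin{theorem}\label{T:NS}
For any $\nu$ and $g$ and any saturating noise, the family
$(\mu_\e)_{0<\e\le1}$ is tight. If $\e_i\to0$ and $\mu_{\e_i}\to\mu$, then:
\begin{itemize}
\item[(1)] $h_\mu(f)\ge\limsup_i\Sigma(\mu_{\e_i})$. In particular, $\mu$ is SRB
if $\Sigma(\mu_{\e_i})\to\Sigma(\mu)$. Also
$\limsup_{\e\to0}\Sigma(\mu_\e)\le h_{top}(f|_\A)$.
\item[(2)] Conditions {\rm C1)--C3)} hold, and {\rm(T)} holds for every dominated
splitting. In particular, the restriction of $\mu$ to any hyperbolic or
sectional-hyperbolic attractor or chain class is a multiple of an SRB measure.
\item[(3)] If $\A$ has at most countably many chain classes, each hyperbolic or
sectional-hyperbolic, then $\mu$ is an SRB measure.
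\end{itemize}
\end{theorem}

By (1), if the top exponent of \eqref{E:NS} stays above a positive constant as
$\e\to0$, then the deterministic equations have positive topological entropy.

\section{Proof of Theorem \ref{T:dom}}

In (T) the time $T$ can be increased: append $s$ zero controls, which replaces
$\Gamma$ by $Df^s_{f^Tx}\Gamma$. The other hypotheses clearly pass from $\Phi$ to
$\Phi_n$, and both sides of \eqref{E:main} are then multiplied by $n$. We may
therefore assume that \eqref{E:dom} holds with $n=1$. Let $\mu_i,\e_i$ be as in
Definition \ref{D:limit}. We write $\e$ for $\e_i$.

\subsection{Escape from a neighborhood of $\Lambda$}

A \emph{$\delta$-step} from $y$ to $y'$ means that $|y'-\Phi(y,w)|<\delta$ for
some $\|w\|<\delta$. A \emph{$\delta$-chain} is a nonempty finite succession of
such steps. Let $W^+$ be the set of end points of $\delta$-chains that start in
$\Lambda$, and $W^-$ the set of initial points of $\delta$-chains that end in
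$\Lambda$. Both sets are open and contain $\Lambda$.

\begin{lemma}\label{L:escape}
Let $V$ be an open neighborhood of $\Lambda$. For all small $\delta$, the set
$U=W^+\cap W^-$ lies in $V$. Moreover there is $c>0$ such that, for large $i$ and
all $n\ge1$, we have $\|\mu_iP_\e^n-\mu_i\|_{TV}\le ne^{-c/\e^2}$, and the chain
with initial law $\mu_i$ satisfies
\[
\PP\big(x_0\in U,\text{ and }x_j\notin U\text{ or }\|\e\omega_j\|\ge\delta
\text{ for some }j\le n\big)\le n^2e^{-c/\e^2}.
\]
\end{lemma}

\begin{proof}
By compactness, $D\Phi$ is bounded on $B(\A,r_0)\times B(0,r_0)$ for some $r_0$.
Let $r<r_0$. By C2) there is $s<r/2$ with $B(\A,s)\subset\mathcal U$ and
$f^jB(\A,s)\subset B(\A,r/2)$ for all $j\ge0$. There is also $n_0$ with
$f^{n_0}\mathcal U\subset B(\A,s/2)$. If $\delta$ is small, a $\delta$-chain
starting in $B(\A,s)$ stays within $s/2$ of the true orbit for $n_0$ steps. So it
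remains in $B(\A,r)$ and is back in $B(\A,s)$ at time $n_0$. By induction,
\begin{equation}\label{E:trap}
W^+\subset B(\A,r)\quad\text{for all small }\delta .
\end{equation}

Suppose that $U\not\subset V$ along a sequence $\delta\to0$. Take $\delta$-chains
from $\Lambda$ to $\Lambda$ through points outside $V$, and replace each point by
a nearest point of $\A$. By \eqref{E:trap} this gives pseudo-orbits of $f|_\A$
whose errors tend to zero. In the limit we get $x\dashv y\dashv z$ with
$x,z\in\Lambda$ and $y\notin V$, contrary to chain convexity.

Now put $q=\gamma(\|\e\omega\|\ge\delta)$ and $d=\|\mu_iP_\e-\mu_i\|_{TV}$. By
(G1) of Appendix A, both are at most $e^{-c_1/\e^2}$ for some $c_1>0$ and all
large $i$. No $\delta$-step leaves $W^+$, and none leaves
$W'=W^+\setminus W^-$. Hence
\[
\PP(x_0\in W^+,\ x_1\notin W^+)\le q,\qquad
\PP(x_0\in W',\ x_1\notin W')\le q .
\]
The laws of $x_0$ and $x_1$ differ by at most $d$, so the second bound gives
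$\PP(x_0\notin W',\ x_1\in W')\le q+d$. A step that leaves $U$ either leaves
$W^+$ or enters $W'$. Therefore $\PP(x_0\in U,\ x_1\notin U)\le2q+d$. The law of
$x_j$ is within $jd$ of $\mu_i$, so
$\PP(x_j\in U,\ x_{j+1}\notin U)\le2q+(j+1)d$. Summing over $j$ and adding the
probability of a large noise, we obtain the lemma for any $c<c_1$.
\end{proof}

\subsection{Volumes in the unstable cone}

For $z\in\Lambda$ let $\mathcal C_z=\{v:|v-\pi_zv|\le|\pi_zv|\}$.

\begin{lemma}\label{L:volume}
For every $\theta>0$ there are $\rho,\delta_0>0$ such that the following hold for
$z,z'\in\Lambda$.
\begin{itemize}
\item[(1)] If $|z-z'|\le2\rho$, then $\|\pi_z-\pi_{z'}\|\le\frac16$ and
$|\log J(z)-\log J(z')|\le\theta$.
\item[(2)] Let $\|w\|<\delta_0$, let $S\subset B(z,\rho)$ satisfy
$S-S\subset\mathcal C_z$, and suppose that $S'=\Phi(S,w)\subset B(z',\rho)$. Then
$S'-S'\subset\mathcal C_{z'}$ and
\[
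\vol(\pi_zS)\le e^\theta J(z)^{-1}\vol(\pi_{z'}S').
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is uniform continuity. In (2) we may assume $S\ne\emptyset$. As
$\rho,\delta_0\to0$, the quantities $|z'-fz|$, $\|\pi_{z'}-\pi_{fz}\|$ and
$\sup_{y\in B(z,\rho)}\|D_x\Phi(y,w)-Df_z\|$ then tend to zero uniformly.

Let $v$ be the difference of two points of $S$, let $v'$ be the difference of
their images, and put $u=Df_z\pi_zv$. We have
$|v|\le2|\pi_zv|\le\mathrm{const}\,|u|$. Also $\pi_{fz}Df_zv=u$, and
$|Df_zv-u|\le\frac12|u|$ by \eqref{E:dom}. So for any given
$\beta\in(0,\frac14)$, if $\rho$ and $\delta_0$ are small, the mean value
inequality gives
\[
|\pi_{z'}v'-u|\le\beta|u|,\qquad|v'-\pi_{z'}v'|\le(\tfrac12+\beta)|u| .
\]
Thus $v'\in\mathcal C_{z'}$. Furthermore, the map
$\pi_{z'}\Phi(y,w)\mapsto Df_z\pi_zy$, $y\in S$, is well defined and
$(1-\beta)^{-1}$-Lipschitz. Hence
$J(z)\vol(\pi_zS)\le(1-\beta)^{-k}\vol(\pi_{z'}S')$. Take $\beta$ with
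$(1-\beta)^{-k}\le e^\theta$.
\end{proof}

The next lemma says that arbitrarily small controls create discs to which
Lemma \ref{L:volume} applies. The constant $b$ may be very small when $\eta$ is
small, but it does not depend on $\e$.

\begin{lemma}\label{L:disc}
Let $\rho$ be as above, and let $\eta>0$ and $x\in\Lambda$. There are an open set
$O\ni x$, an integer $T$, an open ball $D\subset\E^T$ centered at some
$h\in\HH^T$ with $|h|_\HH<\eta$, a linear isometry $A:\R^k\to\HH^T$ and $b>0$
with the following property. If $y\in O$, $w,w'\in D$, $w-w'=At$, $z\in\Lambda$
and $\Phi_T(y,w)\in B(z,\rho)$, then
\[
v=\Phi_T(y,w)-\Phi_T(y,w')\in\mathcal C_z,\qquad|\pi_zv|\ge b|t| .
\]
\end{lemma}

\begin{proof}
Take the data of (T), and write $x'=f^Tx$ and $\pi=\pi_{x'}$. After increasing
$T$, we have by \eqref{E:dom}
\[
|\Gamma t-\pi\Gamma t|\le\tfrac14|\pi\Gamma t|,\qquad
|\pi\Gamma t|\ge2b_0|t|
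\]
for some $b_0>0$. Given $\beta>0$, fix $j$ so large that $h=h_j$ satisfies
$|h|_\HH<\eta$ and that
\[
|\Phi_T(y,w)-x'|<\rho,\qquad\|D_w\Phi_T(y,w)A_j-\Gamma\|<\beta
\]
at $(y,w)=(x,h)$. These inequalities persist on a neighborhood $O\times D$. As
$D$ is convex, $w-w'=A_jt$ implies $|v-\Gamma t|\le\beta|t|$. For small $\beta$
it follows that $A_j$ is injective, $|v-\pi v|\le\frac12|\pi v|$ and
$|\pi v|\ge b_0|t|$. Since $|z-x'|\le2\rho$ and $|v|\le\frac32|\pi v|$,
Lemma \ref{L:volume}(1) gives
\[
|v-\pi_zv|\le\tfrac34|\pi v|\le|\pi_zv| .
\]
Finally, replace $A_j$ by an isometry with the same range. This changes only the
constant in the lower bound.
\end{proof}

\subsection{Proof of Theorem \ref{T:dom}}

Fix $\theta>0$, and take $\rho,\delta_0$ from Lemma \ref{L:volume}. Cover
$\Lambda$ by open balls $B_1,\dots,B_l$ with centers $z_a\in\Lambda$, radii at
most $\rho$ and $\mu$-null boundaries. Let $\mathcal P$ be the partition
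\begin{equation}\label{E:partition}
P_a=B_a\setminus\bigcup_{a'<a}B_{a'}\quad(1\le a\le l),\qquad
P_0=\X\setminus\bigcup_aB_a .
\end{equation}
Put $\psi=\log J(z_a)$ on $P_a$ for $a\ge1$, and $\psi=0$ on $P_0$. Then
$|\psi-\log J|\le\theta$ on $\Lambda$, and
$|\psi|\le M:=\max_\Lambda|\log J|$.

Next fix $m\ge1$ and $\tau\in(0,1)$. Choose an open set $V$ with
$\Lambda\subset V\subset\bigcup_aB_a$ and
$\mu(\overline V)\le(1+\tau)\mu(\Lambda)$. Take $\delta\le\delta_0$, $U$ and $c$
from Lemma \ref{L:escape}, and set
\[
N=\lfloor e^{c/3\e^2}\rfloor,\qquad\hat\mu_i=\mu_i(\,\cdot\,|U).
\]
Let $\PP_i$ and $\EE_i$ refer to the chain with initial law $\hat\mu_i$. Define
$I_j$ by $x_j\in P_{I_j}$, and let $I=(I_0,\dots,I_{N-1})$. We estimate the
Shannon entropy $H(I)$ from both sides. The symbols $o(\cdot)$ refer to
$i\to\infty$.

\medskip\noindent{\it Step 1. The upper bound.}
We have
\[
\mu(\Lambda)\le\liminf\mu_i(U)\le\limsup\mu_i(U)\le(1+\tau)\mu(\Lambda).
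\]
Let $G_0$ be the event that $x_j\in U$ and $\|\e\omega_j\|<\delta$ for all
$j\le N$. Then
\begin{equation}\label{E:stationary}
\PP_i(G_0)\to1,\qquad
\max_{j\le N}\|\hat\mu_iP_\e^j-\hat\mu_i\|_{TV}\to0 .
\end{equation}
The first assertion is Lemma \ref{L:escape}. For the second, start the chain from
$\mu_i$. By that lemma, the symmetric difference of $\{x_0\in U\}$ and
$\{x_j\in U\}$ has probability $o(1)$, and the law of $x_j$ is within $o(1)$ of
$\mu_i$, uniformly in $j\le N$.

The law of $(x_0,\e\omega_0,\dots,\e\omega_{m-2})$ for the chain started from
$\mu_i$ converges weakly to $\mu\times\delta_{\{0\}}$. The condition that
$x_0\in U$ and $x_j\in\operatorname{int}P_{a_j}$ for $j<m$ is open. Since $\mu$
is invariant and the boundaries are null, we get for every word
$(a_0,\dots,a_{m-1})$
\[
\liminf_i\PP_i(I_j=a_j\text{ for }j<m)\ge
\frac1{1+\tau}\,\mu_\Lambda\Big(\bigcap_{j<m}f^{-j}P_{a_j}\Big).
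\]
So every limit law of $(I_0,\dots,I_{m-1})$ is within $\tau$ of the law given by
$\mu_\Lambda$. In the same way,
\begin{equation}\label{E:psi}
\liminf_i\int\psi\,d\hat\mu_i\ge\int\psi\,d\mu_\Lambda-2M\tau,\qquad
\liminf_i\hat\mu_i(O)\ge1-\tau
\end{equation}
for every open $O\supset\Lambda$. Cut $I$ into blocks of length $m$. By
\eqref{E:stationary}, all blocks have the same law up to $o(1)$. Subadditivity of
entropy now gives
\begin{equation}\label{E:upper}
\limsup_i\frac{H(I)}N\le
\frac1mH_{\mu_\Lambda}\Big(\bigvee_{j<m}f^{-j}\mathcal P\Big)+\varsigma(\tau),
\end{equation}
where $\varsigma$ depends only on $l$ and $m$, and $\varsigma(\tau)\to0$ as
$\tau\to0$.

\medskip\noindent{\it Step 2. A disc is created early.}
Apply Lemma \ref{L:disc} with $\eta^2=c/6$. Choose finitely many sets of data
$(O_s,T_s,D_s,A_s,b_s)$ such that $O=\bigcup_sO_s\supset\Lambda$. Put
\[
T=\max_sT_s,\qquad n_1=\lceil e^{\eta^2/\e^2}\rceil,\qquad L=Tn_1=o(N),
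\]
and define the events
\[
R_{n,s}=\{x_n\in O_s,\ (\e\omega_n,\dots,\e\omega_{n+T_s-1})\in D_s\}.
\]
For $0\le q<n_1$, say that attempt $q$ succeeds if $R_{qT,s}$ occurs for some
$s$. Its outcome is known at time $(q+1)T$. Given the past up to time $qT$, and
provided that $x_{qT}\in O$, it succeeds with probability at least
$p=\frac12e^{-\eta^2/2\e^2}$ when $i$ is large, by (G2).

Let $Z_q$ be the number of $q'<q$ with $x_{q'T}\in O$. Then $(1-p)^{-Z_q}$,
multiplied by the indicator that the first $q$ attempts fail, is a
supermartingale. Hence
\[
\PP_i(Z_{n_1}\ge n_1/2\text{ and all attempts fail})\le(1-p)^{n_1/2}\to0,
\]
because $pn_1\to\infty$. By \eqref{E:stationary}, \eqref{E:psi} and Markov's
inequality, $\PP_i(Z_{n_1}<n_1/2)\le2\tau+o(1)$. Let $G$ be the event that $G_0$
occurs and some attempt succeeds. We have shown that
\begin{equation}\label{E:G}
\PP_i(G)\ge1-2\tau-o(1).
\end{equation}

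\medskip\noindent{\it Step 3. The probability of an itinerary.}
On $G_0$ all letters of $I$ are nonzero. Fix a word $a\in\{1,\dots,l\}^N$, a time
$n=qT$ with $q<n_1$, and an index $s$. Put $n'=n+T_s\le L$. We claim that
\begin{equation}\label{E:word}
\PP_i(\{I=a\}\cap R_{n,s}\cap G_0)\le
K\e^{-k}\prod_{j=n'}^{N-2}e^\theta J(z_{a_j})^{-1},
\end{equation}
with $K$ independent of $i$, $a$, $n$ and $s$.

By (G3), write $(\omega_n,\dots,\omega_{n'-1})=A_s\zeta+\omega^\perp$. Condition
on $x_0$, on $\omega^\perp$ and on all the other $\omega_j$. This fixes $x_n$,
and $\e\zeta$ still has a density bounded by $\e^{-k}$. Let $S\subset\R^k$ be the
set of values of $\e\zeta$ for which the event in \eqref{E:word} occurs, and
suppose it is nonempty. Let $S_j\subset P_{a_j}$ be the corresponding set of
positions $x_j$. By Lemma \ref{L:disc},
\[
S_{n'}-S_{n'}\subset\mathcal C_{z_{a_{n'}}},\qquad
\mathrm{Leb}(S)\le b_s^{-k}\vol(\pi_{z_{a_{n'}}}S_{n'}).
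\]
For $j\ge n'$ we have $S_{j+1}=\Phi(S_j,\e\omega_j)$ with
$\|\e\omega_j\|<\delta$. So Lemma \ref{L:volume}(2) applies successively for
$j=n',\dots,N-2$. The projection of the last set $S_{N-1}$ lies in a
$k$-dimensional ball of radius $\rho\max_\Lambda\|\pi_z\|$, so its volume is
bounded. This proves \eqref{E:word}.

\medskip\noindent{\it Step 4. The lower bound.}
Put
\[
Y=\mathbf 1_G\exp\Big(\sum_{j<N}\psi(x_j)-N\theta-(L+1)M\Big).
\]
Summing \eqref{E:word} over $q$ and $s$, we find that
$\EE_i[Y\mathbf 1_{I=a}]\le K'n_1\e^{-k}$ for every word $a$, with $K'$
independent of $i$ and $a$. The logarithm of this bound is $O(\e^{-2})=o(N)$. By
Lemma \ref{L:entropy},
\[
H(I)\ge\EE_i\Big[\mathbf 1_G\sum_{j<N}\psi(x_j)\Big]-N\theta-o(N).
\]
Together with \eqref{E:stationary}, \eqref{E:psi} and \eqref{E:G}, this gives
\[
\liminf_i\frac{H(I)}N\ge\int\log J\,d\mu_\Lambda-2\theta-4M\tau .
\]
Compare this with \eqref{E:upper}. The partition $\mathcal P$ was chosen before
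$m$ and $\tau$, so we may let $\tau\to0$ and then $m\to\infty$. We obtain
$h_{\mu_\Lambda}(f)\ge\int\log J\,d\mu_\Lambda-2\theta$. Since $\theta$ is
arbitrary, the theorem follows. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{C:SRB}]
In case (i), (F3) shows that the right side of \eqref{E:main} equals
$\Sigma(\mu_\Lambda)$. Hence $\mu_\Lambda$ is SRB.

In case (ii), write $\mu_\Lambda=t\mm_0+(1-t)\mm_1$, where $\mm_0$ is carried by
the equilibria and $\mm_1$ by their complement. The sum of any two exponents
along $E^{cu}$ is positive. So $\int\log J\,d\mm_0>0=h_{\mm_0}(f)$. The velocity
field is bounded and $Df$-invariant, so by recurrence it has exponent zero
$\mm_1$-almost everywhere. As $E^{cs}$ is contracted, zero is an exponent along
$E^{cu}$, and the other exponents along $E^{cu}$ are then positive. By (F1) and
(F3), $h_{\mm_1}(f)\le\int\log J\,d\mm_1$. Entropy is affine, so \eqref{E:main}
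forces $t=0$. We are then in case (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:meta}]
Take $\Lambda=\A$. By \eqref{E:trap}, we can fix $\delta$ such that
$W^+\subset\mathcal U\cap B(\A,r_0/2)$. Choose $a_0>0$ with
$\gamma(\|\e\omega\|\ge\delta)\le e^{-a_0/\e^2}$ for small $\e$. The orbit of $x$
enters the open set $W^+$ at some fixed time. With probability tending to one,
the chain does the same and then stays in $W^+$ until time $N_\e$.

Given $r>0$, there are $n_0$ and $\delta'>0$ such that any $n_0$ steps with noise
smaller than $\delta'$ carry $W^+$ into $B(\A,r)$. This follows from C2) and the
bound on $D\Phi$. Hence $\mu_\e(B(\A,r))\to1$ for every $r$. Since $\A$ is
compact, convergent subsequences exist and their limits are carried by $\A$.
Finally, $\|\mu_\e P_\e-\mu_\e\|_{TV}\le1/N_\e$, so these are zero-noise limits.
The last assertion follows from Corollary \ref{C:SRB}.
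\end{proof}

\section{Proof of Theorem \ref{T:smooth}}

We again push forward a disc created by the noise, but now the noise level is
fixed while time tends to infinity. As in \cite{CY}, the theory of Yomdin
\cite{Yo} takes the place of cones. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the
exponents of $\mu_i$, given by Ruelle's theorem \cite{R}.

\subsection{Choice of constants}

The number of positive exponents is bounded for large $i$. Indeed, by compactness
of the derivative, the functions $\frac1k\log\|\wedge^kD_x\Phi\|$ decrease
pointwise to $-\infty$ as $k\to\infty$. They are upper semicontinuous, so one of
them is less than $-1$ on a neighborhood of $\A\times\{0\}$. It is bounded above
by $\Psi_{1,1}$, so by S1) its expectation is negative for large $i$. This
expectation is an upper bound for $\lambda_k$. Passing to a subsequence, we may
assume that $\Sigma(\mu_i)$ converges to its upper limit, and that every $\mu_i$
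has exactly $k\ge1$ positive exponents. (If $k=0$ there is nothing to prove.)

Put $Q=(0,1)^k$ and $\|\sigma\|_r=\max_{1\le j\le r}\sup_Q\|D^j\sigma\|$. By the
chain rule there is $C_0=C_0(k,r)\ge1$ such that
\begin{equation}\label{E:Faa}
\|\sigma\|_r\le\rho,\quad
\max_{1\le j\le r}\ \sup_{\sigma(Q)}\rho^{j-1}\|D^jF\|\le K
\quad\Longrightarrow\quad\|F\circ\sigma\|_r\le C_0K\rho .
\end{equation}
Let $C=C(k,r)\ge1$ be the constant of Lemma \ref{L:Yomdin}, and let $M_1\ge1$
bound $\|Df\|$ on $\A$. Given $\theta\in(0,1)$, choose first $r$ and then $m$
such that
\begin{equation}\label{E:rm}
C\,(2C_0M_1^m)^{k/r}\le e^{2\theta m}.
\end{equation}
Then choose $\rho<1/k$ and $\delta>0$ such that
$\rho^{j-1}\|D_x^j\Phi_m(y,w)\|\le2M_1^m$ for $1\le j\le r$ whenever
$\dist(y,\A)\le(k+1)\rho$ and $\|w\|<\delta$. Let $\mathcal P$ be a partition as
in \eqref{E:partition}, with $\A$ in place of $\Lambda$. Then $P_0$ is closed and
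$\mu(P_0)=0$.

Fix $i$, write $\e=\e_i$, and consider the stationary chain. Put
\[
y_j=x_{1+jm},\qquad w_j=(\e\omega_{1+jm},\dots,\e\omega_{(j+1)m}),\qquad
F_j=\Phi_m(\cdot,w_j),
\]
so that $y_{j+1}=F_j(y_j)$. Define $I_j$ by $y_j\in P_{I_j}$. Call step $j$
\emph{good} if $I_j\ne0$, $I_{j+1}\ne0$ and $\|w_j\|<\delta$. Define its cost by
\[
c_j=\begin{cases}2\theta m&\text{if step $j$ is good},\\
\log(CC_0^k)+k\Psi_{m,r}(y_j,w_j)&\text{otherwise.}\end{cases}
\]

\subsection{The volume carried by one itinerary}

Fix $n$, a word $(a_0,\dots,a_n)$ and the noises $w_0,\dots,w_{n-1}$. These
determine which steps are good. For $y\in\X$, consider the orbit starting from
$y_j=y$. Put $u_j(y)=e^{-c_j-\dots-c_{n-1}}$ if this orbit has letters
$a_j,\dots,a_n$, and $u_j(y)=0$ otherwise.

\begin{lemma}\label{L:Kraft}
If $0\le j\le n$ and $\sigma:Q\to\X$ satisfies $\|\sigma\|_r\le\rho$, then
\[
\int_Qu_j(\sigma(t))\,
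\|\wedge^kD(F_{n-1}\circ\dots\circ F_j\circ\sigma)(t)\|\,dt\le1 .
\]
\end{lemma}

\begin{proof}
We use downward induction on $j$. For $j=n$ the integral is at most $\rho^k$. Let
$j<n$. We may assume that $u_j\circ\sigma$ is not identically zero, so that
$\sigma(Q)$ meets $P_{a_j}$. Note that $\sigma(Q)$ has diameter at most
$k\rho<1$.

Apply Lemma \ref{L:Yomdin} to $\chi=F_j\circ\sigma$ and the set $P_{a_{j+1}}$,
using \eqref{E:Faa}. We obtain maps $\varphi_1,\dots,\varphi_q:Q\to Q$ with
$\|\chi\circ\varphi_p\|_r\le\rho$ whose images cover $\chi^{-1}(P_{a_{j+1}})$ up
to a null set. If the step is good, then $q\le e^{2\theta m}$ by \eqref{E:rm}. In
any case, $q\le CC_0^k\exp(k\Psi_{m,r}(\sigma(t),w_j))$ for every $t\in Q$. Thus
$u_j\circ\sigma\le q^{-1}u_{j+1}\circ\chi$. By the area formula, the integral is
at most $q^{-1}$ times the sum of the integrals of level $j+1$ for the maps
$\chi\circ\varphi_p$. Each of these is at most $1$.
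\end{proof}

\subsection{Proof of Theorem \ref{T:smooth}}

For a linear isometry $A:\R^k\to\HH$ put
\[
J_n^A=\big\|\wedge^k\big(D(F_{n-1}\circ\dots\circ F_0)(y_0)\,
D_w\Phi(x_0,\e\omega_0)A\big)\big\| .
\]
We apply the multiplicative ergodic theorem \cite{R} to the $k$-th exterior power
of the derivative cocycle. Almost surely, all vectors of $\wedge^k\X$ outside a
proper closed subspace grow at the rate
$\lambda_1+\dots+\lambda_k=\Sigma(\mu_i)$. Let $A$ run through a countable dense
family of isometries. By S2), the ranges of the maps
$\wedge^k(D_w\Phi(x_0,\e\omega_0)A)$ span a dense subspace of $\wedge^k\X$. So
almost surely some $A$ in the family satisfies
$\frac1{nm}\log J_n^A\to\Sigma(\mu_i)$.

For each $A$ write $\omega_0=A\zeta+\omega^\perp$ as in (G3). For an open dyadic
cube $t_0+\ell Q\subset\R^k$ put
\[
\sigma(t)=\Phi\big(x_0,\e\omega^\perp+A(t_0+\ell t)\big),\qquad t\in Q .
\]
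For $\alpha=(A,\ t_0+\ell Q,\ n_0)$ let $G_\alpha$ be the event that
\[
\e\zeta\in t_0+\ell Q,\qquad\|\sigma\|_r\le\rho,\qquad
J_n^A\ge e^{nm(\Sigma(\mu_i)-\theta)}\ \text{ for all }n\ge n_0 .
\]
Since $\Phi$ is smooth, the second condition holds for all small cubes containing
$\e\zeta$. So these countably many events cover almost everything. Choose
finitely many whose union $G$ has probability at least $1-\theta$, and put
\[
Y=\sum_\alpha\mathbf 1_{G_\alpha}J_n^Ae^{-c_0-\dots-c_{n-1}},\qquad
I=(I_0,\dots,I_n).
\]
For each $\alpha$, condition on $x_0$, $\omega^\perp$ and
$\omega_1,\omega_2,\dots$. This fixes $\sigma$, and the density of $\e\zeta$ is
at most $\e^{-k}$. At $\e\zeta=t_0+\ell t$ we have
$\ell^kJ_n^A=\|\wedge^kD(F_{n-1}\circ\dots\circ F_0\circ\sigma)(t)\|$. By
Lemma \ref{L:Kraft}, each $\alpha$ contributes at most $\e^{-k}$ to
$\EE[Y\mathbf 1_{I=a}]$, for every $n$ and every word $a$. The costs are
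nonnegative and identically distributed, so Lemma \ref{L:entropy} gives, as
$n\to\infty$,
\[
H(I)\ge nm\big((1-\theta)\Sigma(\mu_i)-\theta\big)-n\,\EE c_0-O(1).
\]
The process $(I_j)$ is stationary. Therefore, for every $s\ge1$,
\[
\tfrac1sH(I_0,\dots,I_{s-1})\ge
m\big((1-\theta)\Sigma(\mu_i)-\theta\big)-\EE c_0 .
\]
Now let $i\to\infty$. The boundaries of $\mathcal P$ are $\mu$-null, so the left
side tends to $\frac1sH_\mu(\bigvee_{j<s}f^{-jm}\mathcal P)$. Step $0$ is good
with probability tending to one, so $\EE c_0\to2\theta m$ by S1). Letting
$s\to\infty$ and dividing by $m$, we get
\[
h_\mu(f)\ge(1-\theta)\lim_i\Sigma(\mu_i)-3\theta .
\]
Since $\theta$ is arbitrary, the theorem follows. \qed

\section{Proof of Theorem \ref{T:NS}}

Let $\E=\{w\in C([0,1],\R^d):w(0)=0\}$, with Wiener measure $\gamma$. Then $\HH$
consists of the paths with $w'\in L^2$. Write the solution as $\xi=v+z$, where
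$z=\sum_jw_jb_j$ and
\begin{equation}\label{E:v}
\partial_tv=\nu\Delta(v+z)-\mathcal B(v+z,v+z)+g,\qquad v(0)=x,
\end{equation}
and put $\Phi(x,w)=\xi(1)$. We use the following standard facts \cite{Te,KS}.
Equation \eqref{E:v} is well posed, and $v\in C^1([\frac12,1],H^s)$ for every
$s$. The map $\Phi$ sends bounded sets to relatively compact sets, and $D_x\Phi$
is compact. The global attractor of $f$ has finite box dimension and is bounded
in every $H^s$. The maps $f$ and $Df_x$ are injective, by backward uniqueness.
Finally, $\sup_{\e\le1}\int|x|^4\,d\mu_\e<\infty$.

\subsection{Estimates on derivatives}

Since $\langle\mathcal B(\cdot,v),v\rangle=0$, we have
\[
\tfrac d{dt}|v|^2+\nu|\nabla v|^2\le C(1+\|w\|)|v|^2+C(1+\|w\|)^4 .
\]
Iterating over $m$ unit intervals, we obtain
\[
R:=\int_0^m|\nabla\xi|^2dt\le C_me^{C_m\|w\|}(1+|x|^2).
\]
Let $\mathcal Y=C([0,m],L^2)\cap L^2(0,m;H^1)$. We have
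$\|\mathcal B(u,u')\|_{H^{-1}}\le C|u||\nabla u'|$. By Gronwall's inequality,
solutions of $\partial_tu=\nu\Delta u-\mathcal S(\xi,u)+\phi$ therefore satisfy
\begin{equation}\label{E:linear}
\|u\|_{\mathcal Y}\le Ce^{CR}\big(|u(0)|+\|\phi\|_{L^2H^{-1}}\big).
\end{equation}
Equation \eqref{E:v} is a continuous polynomial equation in $(v,x,w)$, with
$v\in L^2H^1\cap H^1H^{-1}$. Its derivative in $v$ is invertible by linear
parabolic theory. By the implicit function theorem, $\Phi$ is $C^\infty$. Each
derivative of $\xi$ with respect to $x$ solves the linear equation above, with
$\phi$ a sum of terms $\mathcal B(u,u')$ in derivatives of lower order. Induction
with \eqref{E:linear} gives
\begin{equation}\label{E:Psi}
\Psi_{m,r}(x,w)\le C_{m,r}e^{C_m\|w\|}(1+|x|^2).
\end{equation}

\subsection{Dense range of the noise derivative}

The argument of this subsection adapts those of \cite{MP} and \cite{KNS}. Call
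$w\in\E$ \emph{irregular} if an identity $c_0+\sum_{j=1}^dc_jw_j\equiv0$ on
$[\frac12,1]$ with $C^1$ coefficients forces $c_1=\dots=c_d\equiv0$. Nonzero
multiples of irregular paths are irregular.

Almost every Brownian path is irregular. Indeed, almost surely the quadratic
covariations along dyadic partitions converge weakly to $\delta_{jj'}\,dt$. For
such a path the quadratic variation of $c_0+\sum c_jw_j$ equals
$\sum_{j\ge1}\int c_j^2\,dt$, for all $C^1$ coefficients simultaneously.

There are also irregular paths $h\in\HH$. Let each $h_j'$ be a bounded increasing
function whose jumps form a dense set, these $d$ sets being disjoint. At a jump
of $h_j'$, comparison of the left and right derivatives of the identity shows
that $c_j$ vanishes. Hence $c_j\equiv0$.

\begin{lemma}\label{L:dense}
If the noise is saturating and $w$ is irregular, then $D_w\Phi(x,w)$ has dense
range for every $x\in\X$.
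\end{lemma}

\begin{proof}
Let $p_1$ be orthogonal to the range. Let $p\in C([\frac12,1],\X)$ be the
solution of the adjoint linearized equation with $p(1)=p_1$, so that
\[
\tfrac d{dt}\langle p,u\rangle=-\langle p,\nu\Delta u-\mathcal S(\xi,u)\rangle
\]
for every smooth $u\in\X$. If $h$ is a smooth path vanishing on $[0,\frac12]$,
then
\[
0=\langle D_w\Phi(x,w)h,p_1\rangle
=\sum_j\int_{1/2}^1h_j'(t)\langle p(t),b_j\rangle\,dt .
\]
So all $b_j$ belong to the space $\mathcal N$ of smooth $u\in\X$ with
$\langle p,u\rangle\equiv0$. For $u\in\mathcal N$, differentiation gives
\[
\langle p,\nu\Delta u-\mathcal S(v,u)\rangle
-\sum_jw_j\langle p,\mathcal S(b_j,u)\rangle\equiv0 .
\]
The coefficients are $C^1$, because $v\in C^1([\frac12,1],H^s)$ for every $s$.
Since $w$ is irregular, $\mathcal S(b_j,u)\in\mathcal N$ for all $j$. By
saturation $\mathcal N$ is dense, and $p_1=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:NS}}

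Conditions C1)--C3) have now been checked. Tightness follows from stationarity,
the moment bound and the compactness of $\Phi$. Any limit $\mu$ is $f$-invariant,
so it is carried by the chain recurrent part of $\A$.

By \eqref{E:Psi}, the variables in S1) have bounded second moments. Condition S2)
follows from Lemma \ref{L:dense}. So Theorem \ref{T:smooth} applies. With (F1),
(F2) and the variational principle, it gives (1).

Lemma \ref{L:dense}, applied to small multiples of an irregular $h\in\HH$, gives
(T). Then (2) follows from Corollary \ref{C:SRB}. For a local attractor we take
that attractor as the set $\A$ of C2), and a hyperbolic set with trivial unstable
bundle needs no argument. In (3), $\mu$ is a countable convex combination of SRB
measures carried by disjoint invariant sets, so it is SRB. \qed

\begin{remark}\label{R:Lorenz}
The Lorenz system
\[
\dot x=10(y-x),\qquad\dot y=28x-y-xz,\qquad\dot z=xy-\tfrac83z
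\]
has a sectional-hyperbolic attractor containing the origin \cite{Tu}. If white
noise is added to the third equation only, the $z$-axis carries stationary
measures that converge to the Dirac mass at the origin, which is not SRB. So (T)
cannot be omitted.

If the noise is added to the second equation only, then (T) holds. Indeed, let
$w$ be irregular, and let $p=(p_1,p_2,p_3)$ be an adjoint solution orthogonal to
the range of $D_w\Phi$. Then $p_2\equiv0$, and the adjoint equation becomes
\[
10p_1+xp_3=0,\qquad\dot p_1=10p_1-yp_3,\qquad\dot p_3=\tfrac83p_3 .
\]
Differentiating the first identity gives $(\frac83-20)xp_3\equiv0$. If $x$
vanished on $[\frac12,1]$, so would $y$, and $w$ would be smooth there. Hence
$p\equiv0$, and Corollary \ref{C:SRB} applies to this perturbation of the Lorenz
attractor.
\end{remark}

\appendix

\section{Gaussian Measures and Entropy}

Let $\omega$ have law $\gamma^T$ on $\E^T$. We use three standard facts
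\cite{Bo}. The first is a consequence of Fernique's theorem, and the second of
the Cameron--Martin formula and Jensen's inequality.
\begin{itemize}
\item[(G1)] For each $\delta>0$ there is $c>0$ such that
$\PP(\|\e\omega\|\ge\delta)\le e^{-c/\e^2}$ for small $\e$.
\item[(G2)] For $h\in\HH^T$ and $r>0$,
\[
\PP(\|\e\omega-h\|<r)\ge e^{-|h|_\HH^2/2\e^2}\,\PP(\|\e\omega\|<r).
\]
\item[(G3)] If $A:\R^k\to\HH^T$ is a linear isometry, then
$\omega=A\zeta+\omega^\perp$, where $\zeta$ is a standard Gaussian vector in
$\R^k$ independent of $\omega^\perp$.
\end{itemize}

\begin{lemma}\label{L:entropy}
Let $I$ be a random variable with finitely many values, and let $K\ge1$. Let
$Y\ge0$ satisfy $\EE[Y\mathbf 1_{I=a}]\le K$ for every $a$. If $G$ is an event on
which $Y>0$, then
\[
\EE[\mathbf 1_G\log Y]\le H(I)+\log K+1 .
\]
\end{lemma}

\begin{proof}
Put $p(a)=\PP(I=a)$. Then $\EE[Yp(I)/K]\le\sum_ap(a)=1$. Since $\log u\le u$, we
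have $\log Y\le Yp(I)/K+\log K-\log p(I)$ on $G$. The three terms on the right
are nonnegative, so taking expectations proves the lemma.
\end{proof}

\section{Reparametrization in Hilbert Spaces}

We use the algebraic lemma of Yomdin and Gromov \cite{Yo,G,Bu} in the following
form. Given $k,r,d$, there is a constant $C$ such that for every polynomial map
$p:\R^k\to\R^d$ of degree at most $r$, the set $\{t\in Q:|p(t)|<1\}$ is covered,
up to a null set, by the images of at most $C$ maps $\varphi:Q\to Q$ of class
$C^r$ with $\|\varphi\|_r\le1$ and $\|p\circ\varphi\|_r\le1$. The next lemma is
Yomdin's. We include the proof to show that the constant does not depend on the
dimension of the target.

\begin{lemma}\label{L:Yomdin}
There is $C=C(k,r)$ with the following property. Let $\X$ be a Hilbert space, let
$P\subset\X$, and let $\chi:Q\to\X$ be a $C^r$ map with $\|\chi\|_r\le K\rho$,
where $K\ge1$. Then $\chi^{-1}(P)$ is covered, up to a null set, by the images of
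$q$ maps $\varphi:Q\to Q$ of class $C^r$ with $\|\chi\circ\varphi\|_r\le\rho$.
One can take $q\le CK^k$ in general, and $q\le CK^{k/r}$ if $P$ has diameter at
most $2\rho$.
\end{lemma}

\begin{proof}
We may assume $\rho=1$. For the general bound, cut $Q$ into $\lceil K\rceil^k$
equal cubes and parametrize them affinely.

For the second bound, cut $Q$ into $\lceil K^{1/r}\rceil^k$ equal cubes. After
rescaling one of them to $Q$, we have $\|D^r\chi\|\le1$. Let $p$ be the Taylor
polynomial of degree $r-1$ at the center. Then $\chi-p$ and its derivatives up to
order $r$ are bounded by a constant $C_1(k,r)$. Fix $b\in P$. We have
$\chi^{-1}(P)\subset\{|p-b|<C_1+3\}$. The polynomial $p-b$ has at most $r^k$
coefficients, so it takes values in a Euclidean subspace of dimension at most
$r^k$. Apply the algebraic lemma to $(p-b)/(C_1+3)$. We get at most $C_2(k,r)$
maps $\varphi$, and by the chain rule they satisfy
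$\|\chi\circ\varphi\|_r\le C_3(k,r)$. Applying the general bound to each
$\chi\circ\varphi$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY} A. Blumenthal and L.-S. Young, Entropy, volume growth and SRB
measures for Banach space mappings, \emph{Invent. Math.} 207 (2017).

\bibitem{Bo} V. I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.

\bibitem{BC} Z. Brze\'zniak and S. Cerrai, Large deviations principle for the
invariant measures of the 2D stochastic Navier--Stokes equations on a torus,
\emph{J. Funct. Anal.} 273 (2017).

\bibitem{Bu} D. Burguet, A proof of Yomdin--Gromov's algebraic lemma,
\emph{Israel J. Math.} 168 (2008).

\bibitem{CCE} E. Catsigeras, M. Cerminara and H. Enrich, The Pesin entropy
formula for $C^1$ diffeomorphisms with dominated splitting, \emph{Ergodic Theory
Dynam. Systems} 35 (2015).

\bibitem{CY} W. Cowieson and L.-S. Young, SRB measures as zero-noise limits,
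\emph{Ergodic Theory Dynam. Systems} 25 (2005).

\bibitem{CYZ} S. Crovisier, D. Yang and J. Zhang, Empirical measures of partially
hyperbolic attractors, \emph{Comm. Math. Phys.} 375 (2020).

\bibitem{ER} J.-P. Eckmann and D. Ruelle, Ergodic theory of chaos and strange
attractors, \emph{Rev. Modern Phys.} 57 (1985).

\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of
Dynamical Systems}, 3rd ed., Springer, 2012.

\bibitem{G} M. Gromov, Entropy, homology and semialgebraic geometry,
\emph{Ast\'erisque} 145--146 (1987).

\bibitem{HM} M. Hairer and J. C. Mattingly, Ergodicity of the 2D Navier--Stokes
equations with degenerate stochastic forcing, \emph{Ann. of Math.} 164 (2006).

\bibitem{HM2} M. Hairer and J. C. Mattingly, A theory of hypoellipticity and
unique ergodicity for semilinear stochastic PDEs, \emph{Electron. J. Probab.} 16
(2011).

\bibitem{K} Yu. Kifer, \emph{Random Perturbations of Dynamical Systems},
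Birkh\"auser, 1988.

\bibitem{KNS} S. Kuksin, V. Nersesyan and A. Shirikyan, Exponential mixing for a
class of dissipative PDEs with bounded degenerate noise, \emph{Geom. Funct.
Anal.} 30 (2020).

\bibitem{KS} S. Kuksin and A. Shirikyan, \emph{Mathematics of Two-Dimensional
Turbulence}, Cambridge Univ. Press, 2012.

\bibitem{LS} Z. Li and L. Shu, The metric entropy of random dynamical systems in
a Hilbert space: characterization of invariant measures satisfying Pesin's
entropy formula, \emph{Discrete Contin. Dyn. Syst.} 33 (2013).

\bibitem{LLL} Z. Lian, P. Liu and K. Lu, Existence of SRB measures for a class of
partially hyperbolic attractors in Banach spaces, \emph{Discrete Contin. Dyn.
Syst.} 37 (2017).

\bibitem{LLLZ} Z. Lian, R. Liu, K. Lu and J. Zhang, Strange attractors in 2D
stochastic Navier--Stokes equations. Part I: SRB measure and entropy formula,
arXiv:2612.39488.

\bibitem{LL} Z. Lian and K. Lu, Lyapunov exponents and invariant manifolds for
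random dynamical systems in a Banach space, \emph{Mem. Amer. Math. Soc.} 206
(2010).

\bibitem{LMZ} C. Luo, W. Ma and Y. Zhao, Characterization of measures satisfying
Pesin's entropy formula in Banach spaces, arXiv:2612.48097.

\bibitem{Ma} R. Ma\~n\'e, A proof of Pesin's formula, \emph{Ergodic Theory Dynam.
Systems} 1 (1981).

\bibitem{Mar} D. Martirosyan, Large deviations for invariant measures of the
white-forced 2D Navier--Stokes equation, \emph{J. Evol. Equ.} 18 (2018).

\bibitem{MP} J. C. Mattingly and \'E. Pardoux, Malliavin calculus for the
stochastic 2D Navier--Stokes equation, \emph{Comm. Pure Appl. Math.} 59 (2006).

\bibitem{MM} R. Metzger and C. A. Morales, Stochastic stability of
sectional-Anosov flows, arXiv:1505.01761.

\bibitem{PS} Ya. B. Pesin and Ya. G. Sinai, Gibbs measures for partially
hyperbolic attractors, \emph{Ergodic Theory Dynam. Systems} 2 (1982).

\bibitem{R} D. Ruelle, Characteristic exponents and invariant manifolds in
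Hilbert space, \emph{Ann. of Math.} 115 (1982).

\bibitem{S} Ya. G. Sinai, Gibbs measures in ergodic theory, \emph{Russian Math.
Surveys} 27 (1972).

\bibitem{Te} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics
and Physics}, 2nd ed., Springer, 1997.

\bibitem{Th} P. Thieullen, Fibr\'es dynamiques asymptotiquement compacts.
Exposants de Lyapounov. Entropie. Dimension, \emph{Ann. Inst. H. Poincar\'e Anal.
Non Lin\'eaire} 4 (1987).

\bibitem{Tu} W. Tucker, A rigorous ODE solver and Smale's 14th problem,
\emph{Found. Comput. Math.} 2 (2002).

\bibitem{Yo} Y. Yomdin, Volume growth and entropy, \emph{Israel J. Math.} 57
(1987).

\bibitem{Y1} L.-S. Young, Stochastic stability of hyperbolic attractors,
\emph{Ergodic Theory Dynam. Systems} 6 (1986).

\end{thebibliography}

\end{document}
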